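\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.35cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title[Smoothing effects and Poincar\'e inequalities]{Porous media equations with two weights:\\ a short proof of the equivalence between\\ smoothing effects and Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo, Muratori and Porzio proved that $L^{q_0}$-$L^\varrho$ smoothing effects for the porous media equation with two weights are equivalent to weighted Poincar\'e inequalities, under Dirichlet and under Neumann boundary conditions. We give a short proof which treats the two problems at once. The smoothing effects come from Nash's differential inequality, applied to the part of the solution above one fixed level. The converse comes from starting the evolution at the characteristic function of a level set. No logarithmic Sobolev inequality and no iteration is needed. The proof also removes the restrictions on the exponents in the original statements.
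\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

This note gives a short proof of the equivalence, due to Grillo, Muratori and Porzio \cite{GMP}, between Poincar\'e inequalities and smoothing effects for weighted porous media equations. Let $\Omega\subseteq\mathbb R^N$ be a domain, let $m>1$ and let $\rho_\nu,\rho_\mu$ be positive weights. The evolutions in question are the Dirichlet problem
\begin{equation}\label{eq:Dir}
\begin{cases}
\rho_\nu\,u_t=\operatorname{div}\left(\rho_\mu\nabla(u^m)\right) & \text{in } \Omega\times(0,\infty)\\
u=0 & \text{on } \partial\Omega\times(0,\infty)\\
u(\cdot,0)=u_0 & \text{in } \Omega
\end{cases}
\end{equation}
and the Neumann problem
\begin{equation}\label{eq:Neu}
\begin{cases}
\rho_\nu\,u_t=\operatorname{div}\left(\rho_\mu\nabla(u^m)\right) & \text{in } \Omega\times(0,\infty)\\
\rho_\mu\,\partial_{\mathbf n}(u^m)=0 & \text{on } \partial\Omega\times(0,\infty)\\
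u(\cdot,0)=u_0 & \text{in } \Omega\,.
\end{cases}
\end{equation}
Solutions may change sign, and $u^m$ stands for $|u|^{m-1}u$. Norms are taken with respect to $\mathrm d\nu=\rho_\nu\,\mathrm d\mathbf x$ or $\mathrm d\mu=\rho_\mu\,\mathrm d\mathbf x$.

The inequality associated with \eqref{eq:Dir} is
\begin{equation}\label{eq:P0}
\|v\|_{2;\nu}\le C_P\|\nabla v\|_{2;\mu}\qquad\forall v\in W_0^{1,2}(\Omega;\nu,\mu)\,.
\end{equation}
Two inequalities are associated with \eqref{eq:Neu} when $\nu(\Omega)<\infty$. Denoting by $\overline v$ the $\nu$-mean of $v$, they are
\begin{align}
\|v-\overline v\|_{2;\nu}&\le M_P\|\nabla v\|_{2;\mu} &&\forall v\in W^{1,2}(\Omega;\nu,\mu)\,,\label{eq:PM}\\
\|v\|_{2;\nu}&\le W_P\left(\|\nabla v\|_{2;\mu}+\|v\|_{1;\nu}\right) &&\forall v\in W^{1,2}(\Omega;\nu,\mu)\,.\label{eq:PW}
\end{align}
For $1\le q_0<\varrho<\infty$ set $\sigma=\frac{\varrho-q_0}{\varrho(m-1)}$. The smoothing effects are the following bounds, for a.e.\ $t>0$:
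\begin{align}
\|u(t)\|_{\varrho;\nu}&\le K\,t^{-\sigma}\|u_0\|_{q_0;\nu}^{q_0/\varrho}\,,\label{eq:S0}\\
\|u(t)\|_{\varrho;\nu}&\le K_1\,t^{-\sigma}\|u_0\|_{q_0;\nu}^{q_0/\varrho}\;e^{H\|u_0\|_{q_0;\nu}^{m-1}t}\,,\label{eq:S1}\\
\|u(t)\|_{\varrho;\nu}&\le K_2\left(t^{-\sigma}\|u_0\|_{q_0;\nu}^{q_0/\varrho}+\|u_0\|_{q_0;\nu}\right).\label{eq:S2}
\end{align}

For the Dirichlet problem, \cite[Ths.~4.1, 4.3]{GMP} show that \eqref{eq:P0} implies \eqref{eq:S0}, and that the converse holds if $\nu(\Omega)<\infty$ and $q_0<m+1\le\varrho$. For the Neumann problem, \cite[Th.~5.4]{GMP} shows that \eqref{eq:PM} implies \eqref{eq:S1} and, if $q_0>1$, also \eqref{eq:S2}. The same conclusions are drawn from \eqref{eq:PW} if in addition $q_0\ge m-1$. Conversely, \eqref{eq:S2} with $q_0=m$ and $\varrho\ge m+1$ implies \eqref{eq:PW} \cite[Th.~5.6, Cor.~5.7]{GMP}. Counterexamples in the same paper rule out $\varrho=\infty$.

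The direct implications are obtained there from a family of logarithmic Sobolev inequalities and Gross' method, following \cite{Gri10}. The Neumann case also takes a Moser-type iteration, and small values of $q_0$ take a second induction, based on an inequality from \cite{DGGW}. The converse implications go back to the approximating non-degenerate problems, deduce a Gagliardo--Nirenberg inequality, and upgrade it by a theorem of Bakry, Coulhon, Ledoux and Saloff-Coste \cite{BCLS}.

A simpler route to the implication from \eqref{eq:P0} to \eqref{eq:S0} is known. It is Nash's argument \cite{Nash}, which combines the energy inequality with H\"older's inequality and integrates the resulting differential inequality. Grillo and Muratori carry it out for $q_0=1$ in the proof of \cite[Th.~2.1]{GM16}. Porzio \cite{P09,P15} derives bounds of this type from abstract integral inequalities. For nonnegative solutions and Gibbs measures on $\mathbb R^N$, Sun \cite{Sun} applies a similar argument to \eqref{eq:PM}. He obtains a short-time bound of order $t^{-1/(m-1)}$, more singular than $t^{-\sigma}$. When Sobolev-type inequalities are available, see also \cite{GM13} for the Neumann problem and \cite{CH,BE} for other methods.

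We claim no novelty for Nash's argument. The simplification lies in the Neumann problem and in the converse implications, and it rests on two observations.

First, choose a level $k$ equal to a suitable multiple of $\|u_0\|_{1;\nu}$. Then the set $\{|u(t)|>k\}$ has small measure at all times, and functions supported in such a set satisfy a Poincar\'e inequality with no lower order term. Hence $(|u|-k)_+$ decays like a solution of the Dirichlet problem. The rest of $u$ is bounded by $k$.

Second, start the evolution from the characteristic function of $\{|v|>2k\}$ and test the equation with a truncation of $v$. A smoothing effect forces mass to leave this set, and the outflow is controlled by $\nabla v$. One integration in $k$ then gives the Poincar\'e inequality for $v$. This integration is an elementary case of Maz'ya's truncation method \cite{Maz}, which also underlies \cite{BCLS}. Running a linear semigroup from characteristic functions is a familiar device, see e.g.\ Ledoux \cite{Led}.

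In this way we recover all the statements of \cite{GMP} listed above, and each implication holds for every pair $1\le q_0<\varrho<\infty$. The Dirichlet converse no longer needs $\nu(\Omega)<\infty$. From \cite{GMP} we take only the well-posedness theory that defines the solutions, while the energy inequalities are proved here. The convergence of Neumann solutions to their mean value \cite[Sec.~5.2]{GMP} is a separate question, which we do not treat.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:spaces} introduces the function spaces and a single inequality covering \eqref{eq:P0}--\eqref{eq:PW}. Section \ref{sec:energy} recalls the notion of solution and proves the energy inequalities. The two main arguments are Theorems \ref{th:direct} and \ref{th:converse} in Section \ref{sec:core}. Sections \ref{sec:Dir} and \ref{sec:Neu} read off their consequences for the Dirichlet and the Neumann problem.

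\section{Weighted Sobolev spaces and Poincar\'e inequalities}\label{sec:spaces}

As in \cite{GMP}, the weights are strictly positive in $\Omega$, with $\rho_\nu\in C^{3,\alpha}_{loc}(\Omega)$ and $\rho_\mu\in C^{2,\alpha}_{loc}(\Omega)$. Their smoothness matters only for the existence of solutions.

For $p\in(1,\infty)$ let $V^p$ be the reflexive Banach space of all $v\in W^{1,1}_{loc}(\Omega)$ with $\|v\|_{p;\nu}+\|\nabla v\|_{2;\mu}<\infty$. Let $V_0^p$ be the closure of $C_c^\infty(\Omega)$ in $V^p$. Thus $V^2=W^{1,2}(\Omega;\nu,\mu)$ and $V_0^2=W_0^{1,2}(\Omega;\nu,\mu)$. In order to treat the two problems together we write
\[
X^p=V_0^p\ \text{ for the Dirichlet problem},\qquad X^p=V^p\ \text{ for the Neumann problem}.
\]

\begin{lemma}\label{lem:chain}
Let $p_1,p_2\in(1,\infty)$. Let $\psi:\mathbb R\to\mathbb R$ be Lipschitz and piecewise $C^1$, with $|\psi(x)|^{p_2}\le C|x|^{p_1}$. If $v\in X^{p_1}$, then $\psi(v)\in X^{p_2}$ and $\nabla\psi(v)=\psi'(v)\nabla v$.
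\end{lemma}

\begin{proof}
The chain rule is classical, and it settles the Neumann case. In the Dirichlet case, take $v_n\in C_c^\infty(\Omega)$ converging to $v$ in $V^{p_1}$ and a.e. The functions $\psi(v_n)$ are Lipschitz with compact support, so they belong to $V_0^{p_2}$. They are bounded in this reflexive space and converge a.e.\ to $\psi(v)$, whence $\psi(v)\in V_0^{p_2}$.
\end{proof}

We shall work with the inequality
\begin{equation}\label{eq:P}
\|v\|_{2;\nu}^2\le A\,\|\nabla v\|_{2;\mu}^2+B\,\|v\|_{1;\nu}^2\qquad\forall v\in X^2\,,
\end{equation}
where $A>0$, $B\ge0$, and the last term is omitted if $B=0$. It follows from \eqref{eq:P0}, \eqref{eq:PM} and \eqref{eq:PW} with, respectively,
\begin{equation}\label{eq:AB}
(A,B)=(C_P^2,\,0)\,,\qquad (A,B)=(M_P^2,\,1/\nu(\Omega))\,,\qquad (A,B)=(2W_P^2,\,2W_P^2)\,.
\end{equation}

The next fact is a special case of known results on Dirichlet forms \cite{RW,Wang}. It is not needed to recover the theorems of \cite{GMP}, and serves only to add \eqref{eq:PM} to the final list of equivalent statements.

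\begin{proposition}\label{pro:tight}
If $\nu(\Omega)<\infty$, then \eqref{eq:PW} implies \eqref{eq:PM} for some $M_P$.
\end{proposition}

\begin{proof}
Let $A=B=2W_P^2$, and choose a smooth connected open set $\Omega'\Subset\Omega$ with $4B\,\nu(\Omega\setminus\Omega')\le1$. Given $v\in V^2$, let $c$ be its Lebesgue mean on $\Omega'$. The classical Poincar\'e inequality in $\Omega'$ and the Cauchy--Schwarz inequality in $\Omega\setminus\Omega'$ give
\[
\|v-c\|_{1;\nu}\le C\|\nabla v\|_{2;\mu}+\nu(\Omega\setminus\Omega')^{1/2}\|v-c\|_{2;\nu}\,.
\]
So \eqref{eq:P}, applied to $v-c$, yields $\|v-c\|_{2;\nu}^2\le(2A+4BC^2)\|\nabla v\|_{2;\mu}^2$. Finally $\|v-\overline v\|_{2;\nu}\le\|v-c\|_{2;\nu}$.
\end{proof}

\section{Energy solutions of the problems}\label{sec:energy}

We first recall what is meant by ``the solution'' \cite[Ths.~3.5, 3.12]{GMP}. For $u_0\in L^1(\Omega;\nu)\cap L^{m+1}(\Omega;\nu)$ each of the two problems has a unique weak energy solution. The map $u_0\mapsto u$ is a contraction from the norm of $L^1(\Omega;\nu)$ to that of $L^\infty((0,\infty);L^1(\Omega;\nu))$. Its continuous extension defines the solution for every $u_0\in L^1(\Omega;\nu)$.

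Put $r=(m+1)/m\in(1,2)$. By definition, an energy solution satisfies $u^m(t)\in X^r$ for a.e.\ $t$, and
\[
u\in L^{m+1}((0,T);L^{m+1}(\Omega;\nu))\,,\qquad \nabla(u^m)\in L^2((0,T);[L^2(\Omega;\mu)]^N)\qquad\forall T>0\,.
\]
The weak formulation gives, for a.e.\ $t>0$,
\begin{equation}\label{eq:weak}
\int_\Omega\left(u_0-u(t)\right)\phi\dd\nu=\int_0^t\!\!\int_\Omega\nabla(u^m)\cdot\nabla\phi\dd\mu\dd\tau\qquad\forall\phi\in X^r\,.
\end{equation}
Indeed, test functions of the form $\zeta(t)\phi(\mathbf x)$ yield \eqref{eq:weak} at every Lebesgue point of $t\mapsto u(t)\in L^{m+1}(\Omega;\nu)$. Here $\phi$ belongs to $C_c^\infty(\Omega)$ in the Dirichlet case and to $V^r\cap L^\infty(\Omega)\subset V^2$ in the Neumann case. These functions are dense in $X^r$.

The following lemma is a version of the convexity argument of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{lem:convex}
Let $u$ be an energy solution. Let $\beta:\mathbb R\to\mathbb R$ be nondecreasing, Lipschitz and piecewise $C^1$, with $\beta(0)=0$. Set $j(x)=\int_0^x\beta(y^m)\dd y$ and $J(t)=\int_\Omega j(u(t))\dd\nu$, where $u(0)=u_0$. Then
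\begin{equation}\label{eq:convex}
J(t)+\int_s^t\!\!\int_\Omega\beta'(u^m)\,|\nabla(u^m)|^2\dd\mu\dd\tau\le J(s)
\end{equation}
for all $s<t$ in a subset of $[0,\infty)$ which has full measure and contains $0$.
\end{lemma}

\begin{proof}
Since $0\le j(x)\le C|x|^{m+1}$, the function $J$ is locally integrable. Write $G=\nabla(u^m)$. For negative times set $u=u_0$ and $G=0$, and let $G_h(\tau)=\frac1h\int_{\tau-h}^\tau G$. By Lemma \ref{lem:chain}, $\phi=\beta(u^m(\tau))=j'(u(\tau))$ is admissible in \eqref{eq:weak}. As $j$ is convex, for a.e.\ $\tau>0$ we get
\[
\frac{J(\tau)-J(\tau-h)}h\le\int_\Omega\frac{u(\tau)-u(\tau-h)}h\,\phi\dd\nu=-\int_\Omega\beta'(u^m(\tau))\,G(\tau)\cdot G_h(\tau)\dd\mu\,.
\]
Integrate over $(s,t)$ and let $h\downarrow0$. The left-hand side becomes $\frac1h\int_{t-h}^tJ-\frac1h\int_{s-h}^sJ$. This tends to $J(t)-J(s)$ if $t$ is a Lebesgue point of $J$ and $s$ is a Lebesgue point or $0$. On the right, $G_h\to G$ in $L^2((s,t);[L^2(\Omega;\mu)]^N)$.
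\end{proof}

\begin{lemma}\label{lem:energy}
Let $u$ be the solution with datum $u_0\in L^1(\Omega;\nu)\cap L^\infty(\Omega)$.
\begin{itemize}
\item[(i)] For every $q\in[1,\infty]$ one has $\|u(t)\|_{q;\nu}\le\|u_0\|_{q;\nu}$ for a.e.\ $t>0$.
\item[(ii)] Let $k\ge0$, $p\ge m+1$, $a=(p+m-1)/2$ and $z=(|u|-k)_+$. Then $z^a(t)\in X^2$ for a.e.\ $t$. Moreover, for $s<t$ in a set of full measure containing $0$,
\begin{equation}\label{eq:energy}
\|z(t)\|_{p;\nu}^p+\int_s^t\|\nabla(z^a)\|_{2;\mu}^2\dd\tau\le\|z(s)\|_{p;\nu}^p\,.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $q<\infty$ apply \eqref{eq:convex} with $s=0$ and $\beta_n(w)=\min\{q|w|^{(q-1)/m},n|w|\}\sgn w$. The corresponding functions $j_n(x)$ increase to $|x|^q$. For $q=\infty$ pass to the limit along integer values of $q$.

(ii) Let $\beta(w)=p\,(|w|^{1/m}-k)_+^{p-1}\sgn w$ and $\psi(w)=(|w|^{1/m}-k)_+^a$, so that $j(u)=z^p$ and $\psi(u^m)=z^a$. Both functions are locally Lipschitz, because $m\le a\le p-1$. Since $u$ is bounded by (i), we may make them constant for large $|w|$. Then $\psi(w)^2\le C|w|^r$, and Lemma \ref{lem:chain} gives $z^a(t)\in X^2$. Where $z>0$ we have
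\[
\beta'(u^m)=\frac{mp(p-1)}{a^2}\left(\frac{|u|}z\right)^{m-1}\psi'(u^m)^2\ge\psi'(u^m)^2\,,
\]
while $\nabla(z^a)=0$ a.e.\ where $z=0$. So \eqref{eq:energy} follows from \eqref{eq:convex}.
\end{proof}

\section{Smoothing estimates and converse implications: the common argument}\label{sec:core}

The two theorems of this section apply to either problem, and $\nu(\Omega)$ may be infinite.

\subsection{Smoothing estimates}

\begin{theorem}\label{th:direct}
Assume \eqref{eq:P}. Let $1\le q_0<\varrho<\infty$ and $u_0\in L^1(\Omega;\nu)\cap L^{q_0}(\Omega;\nu)$, and set
\[
k=2B\|u_0\|_{1;\nu}\,,\qquad \kappa(t)=\left(\frac{2A(\varrho+m)}{(m-1)\,t}\right)^{\frac1{m-1}}.
\]
Then the solution with datum $u_0$ satisfies, for a.e.\ $t>0$,
\begin{equation}\label{eq:main}
\|u(t)\|_{\varrho;\nu}\le\left(\kappa(t)^{1-q_0/\varrho}+k^{1-q_0/\varrho}\right)\|u_0\|_{q_0;\nu}^{q_0/\varrho}\,.
\end{equation}
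If $\nu(\Omega)<\infty$, it also satisfies
\begin{equation}\label{eq:abs}
\|u(t)\|_{\varrho;\nu}\le\left(\kappa(t)+k\right)\nu(\Omega)^{1/\varrho}\,.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $u_0$ is bounded and not zero. Indeed, the solutions corresponding to the truncations of $u_0$ converge to $u$ in $L^1(\Omega;\nu)$ for a.e.\ $t$, and Fatou's lemma applies.

Let $z=(|u|-k)_+$, $p=\varrho+m$, $a=(p+m-1)/2$ and $M=\|u_0\|_{q_0;\nu}^{q_0}$. By Lemma \ref{lem:energy}(i),
\begin{equation}\label{eq:M}
\int_\Omega z(t)^{q_0}\dd\nu\le\int_\Omega|u(t)|^{q_0}\dd\nu\le M\,.
\end{equation}

If $B>0$, Chebyshev's inequality gives $\nu(\{z(t)>0\})\le\|u(t)\|_{1;\nu}/k\le1/(2B)$. By the Cauchy--Schwarz inequality, $B\|z^a\|_{1;\nu}^2\le\frac12\|z^a\|_{2;\nu}^2$. Therefore, whether or not $B=0$, \eqref{eq:P} yields
\begin{equation}\label{eq:key}
\int_\Omega z^{p+m-1}\dd\nu\le2A\,\|\nabla(z^a)\|_{2;\mu}^2\qquad\text{for a.e. } t>0\,.
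\end{equation}

Now we follow Nash. Let $y(t)=\|z(t)\|_{p;\nu}^p$ and $\theta=(m-1)/(p-q_0)$. H\"older's inequality and \eqref{eq:M} give $y^{1+\theta}\le M^\theta\int_\Omega z^{p+m-1}\dd\nu$. By \eqref{eq:energy} and \eqref{eq:key}, $y$ is nonincreasing after a modification on a null set, and
\[
y'\le-\frac{y^{1+\theta}}{2AM^\theta}\qquad\text{a.e.}
\]
As long as $y>0$, the nondecreasing function $y^{-\theta}$ thus has derivative at least $\theta/(2AM^\theta)$ a.e. The increment of a nondecreasing function dominates the integral of its derivative. Hence
\[
\int_\Omega z(t)^p\dd\nu\le\left(\frac{2A}{\theta t}\right)^{1/\theta}M\le\kappa(t)^{p-q_0}M\,.
\]
Interpolating with \eqref{eq:M} we obtain
\[
\int_\Omega z(t)^\varrho\dd\nu\le\kappa(t)^{\varrho-q_0}M\,,\qquad\text{while clearly}\qquad\int_\Omega\min\{|u(t)|,k\}^\varrho\dd\nu\le k^{\varrho-q_0}M\,.
\]
Since $|u|=z+\min\{|u|,k\}$, this proves \eqref{eq:main}. The same proof with $q_0=0$ and $M=\nu(\Omega)$, for which \eqref{eq:M} is trivial, gives \eqref{eq:abs}.
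\end{proof}

\subsection{Converse implications}
It is enough to know that the evolution shrinks characteristic functions by a fixed factor in a fixed time.

\begin{theorem}\label{th:converse}
Let $\varrho\in[1,\infty)$, $T>0$ and $\delta\in(0,\infty]$. Suppose that, for every set $E\subseteq\Omega$ of finite measure $\nu(E)\le\delta$, the solution with datum $\chi_E$ satisfies
\begin{equation}\label{eq:shrink}
\|u(t)\|_{\varrho;\nu}\le\tfrac1{16}\,\nu(E)^{1/\varrho}\qquad\text{for a.e. } t\in(T/2,T)\,.
\end{equation}
Then \eqref{eq:P} holds with $A=16\,T\log2$ and $B=4/\delta$. In particular $B=0$ if $\delta=\infty$.
\end{theorem}

\begin{proof}
Fix $v\in X^2$. For $k>0$ let
\[
\lambda(k)=\nu(\{|v|>k\})<\infty\,,\qquad E=\{|v|>2k\}\,,\qquad\phi=\min\{1,(|v|/k-1)_+\}\,.
\]
Then $0\le\phi\le1$, $\phi=1$ on $E$, and $\phi=0$ outside $\{|v|>k\}$. Lemma \ref{lem:chain} shows that $\phi\in X^r$.

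Suppose that $\nu(E)=\lambda(2k)\le\delta$, and let $u$ be the solution with datum $\chi_E$. Inequality \eqref{eq:energy}, at level $0$ and with $p=m+1$, gives $\int_0^t\|\nabla(u^m)\|_{2;\mu}^2\dd\tau\le\nu(E)$. Thus for a.e.\ $t\in(T/2,T)$, by \eqref{eq:weak}, H\"older's and Young's inequalities, and \eqref{eq:shrink},
\begin{align*}
\nu(E)&=\int_\Omega u(t)\,\phi\dd\nu+\int_0^t\!\!\int_\Omega\nabla(u^m)\cdot\nabla\phi\dd\mu\dd\tau\\
&\le\tfrac1{16}\,\nu(E)^{1/\varrho}\lambda(k)^{1-1/\varrho}+\tfrac12\,\nu(E)+\tfrac T2\,\|\nabla\phi\|_{2;\mu}^2\,.
\end{align*}
Since $\nu(E)\le\lambda(k)$, it follows that
\begin{equation}\label{eq:level}
\lambda(2k)\le\frac18\,\lambda(k)+\frac T{k^2}\int_{\{k<|v|<2k\}}|\nabla v|^2\dd\mu+\frac{\lambda(2k)^2}\delta\,.
\end{equation}
The last term has been added so that \eqref{eq:level} also holds when $\lambda(2k)>\delta$, and hence for all $k>0$.

Multiply \eqref{eq:level} by $2k$ and integrate over $k\in(0,\infty)$. We use Fubini's theorem in each term, and the bound $2k\lambda(2k)\le\|v\|_{1;\nu}$ in the last one, which is absent if $\delta=\infty$. The result is
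\[
\frac14\,\|v\|_{2;\nu}^2\le\frac18\,\|v\|_{2;\nu}^2+2T\log2\;\|\nabla v\|_{2;\mu}^2+\frac1{2\delta}\,\|v\|_{1;\nu}^2\,.\qedhere
\]
\end{proof}

\section{Smoothing and decay estimates: the Dirichlet problem}\label{sec:Dir}

The next two statements contain Theorems 4.1 and 4.3 of \cite{GMP}.

\begin{theorem}\label{th:Dir}
Assume \eqref{eq:P0}. Let $1\le q_0<\varrho<\infty$ and $u_0\in L^1(\Omega;\nu)\cap L^{q_0}(\Omega;\nu)$. Then the solution of \eqref{eq:Dir} satisfies \eqref{eq:S0} with
\[
K=\max\left\{1,\frac{2C_P^2(\varrho+m)}{m-1}\right\}^{\frac1{m-1}}.
\]
If $\nu(\Omega)<\infty$, it also satisfies $\|u(t)\|_{\varrho;\nu}\le K\,\nu(\Omega)^{1/\varrho}\,t^{-1/(m-1)}$ for a.e.\ $t>0$.
\end{theorem}

\begin{proof}
This is Theorem \ref{th:direct} with $A=C_P^2$ and $B=0$.
\end{proof}

\begin{theorem}\label{th:DirConv}
Suppose that, for one pair $1\le q_0<\varrho<\infty$ and one constant $K>0$, the solutions of \eqref{eq:Dir} satisfy \eqref{eq:S0} whenever $u_0$ is the characteristic function of a set of finite measure. Then \eqref{eq:P0} holds. Consequently \eqref{eq:S0} for one pair, \eqref{eq:S0} for all pairs, and \eqref{eq:P0} are equivalent.
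\end{theorem}

\begin{proof}
For $u_0=\chi_E$ one has $\|u_0\|_{q_0;\nu}^{q_0/\varrho}=\nu(E)^{1/\varrho}$. Choose $T$ with $K(T/2)^{-\sigma}=1/16$, and apply Theorem \ref{th:converse} with $\delta=\infty$.
\end{proof}

\section{Smoothing estimates: the Neumann problem}\label{sec:Neu}

In this section $\nu(\Omega)<\infty$. The first statement contains Theorem 5.4 of \cite{GMP}.

\begin{theorem}\label{th:Neu}
Assume \eqref{eq:PM} or \eqref{eq:PW}. Let $1\le q_0<\varrho<\infty$ and $u_0\in L^{q_0}(\Omega;\nu)$. Then the solution of \eqref{eq:Neu} satisfies \eqref{eq:S2}, and \eqref{eq:S1} with $H=1$. The constants $K_1$ and $K_2$ depend only on $\varrho$, $m$, $\nu(\Omega)$ and $M_P$, respectively $W_P$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:main} with $A,B$ as in \eqref{eq:AB}. Since $\|u_0\|_{1;\nu}\le\max\{1,\nu(\Omega)\}\|u_0\|_{q_0;\nu}$ and $0<1-q_0/\varrho<1$, we get \eqref{eq:S2} with a constant independent of $q_0$.

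Now put $x=t\,\|u_0\|_{q_0;\nu}^{m-1}$. The right-hand side of \eqref{eq:S2} equals $K_2\,t^{-\sigma}\|u_0\|_{q_0;\nu}^{q_0/\varrho}(1+x^\sigma)$, and $1+x^\sigma\le2+x^{1/(m-1)}\le C(m)\,e^x$. Hence \eqref{eq:S2} implies \eqref{eq:S1} with $H=1$.
\end{proof}

\noindent\textbf{Converse implications.} Either of the two estimates gives back the functional inequality.

\begin{theorem}\label{th:NeuConv}
Suppose that, for one pair $1\le q_0<\varrho<\infty$ and fixed positive constants, the solutions of \eqref{eq:Neu} satisfy \eqref{eq:S1} or \eqref{eq:S2} whenever $u_0$ is a characteristic function. Then \eqref{eq:PW} holds.
\end{theorem}

\begin{proof}
As just seen, \eqref{eq:S2} implies \eqref{eq:S1}, so we assume the latter. Choose $T$ with $K_1(T/2)^{-\sigma}=1/32$, and then $\delta>0$ with $\exp\left(HT\delta^{(m-1)/q_0}\right)=2$. Then \eqref{eq:shrink} holds whenever $\nu(E)\le\delta$. Theorem \ref{th:converse} gives \eqref{eq:P}, and hence \eqref{eq:PW}.
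\end{proof}

Theorem 5.6 of \cite{GMP} assumes \eqref{eq:S2} with $m\le q_0<\varrho=m+1$, and deduces \eqref{eq:PW} with $\|v\|_{q_0/m;\nu}$ in place of $\|v\|_{1;\nu}$. It follows from Theorem \ref{th:NeuConv} and H\"older's inequality. Finally, Theorems \ref{th:Neu} and \ref{th:NeuConv} together with Proposition \ref{pro:tight} give the following extension of \cite[Cor.~5.7]{GMP}.

\begin{corollary}
Let $\nu(\Omega)<\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] the zero-mean Poincar\'e inequality \eqref{eq:PM};
\item[(b)] inequality \eqref{eq:PW};
\item[(c)] one of the estimates \eqref{eq:S1}, \eqref{eq:S2}, for one pair $1\le q_0<\varrho<\infty$ and all solutions of \eqref{eq:Neu} with data in $L^{q_0}(\Omega;\nu)$;
\item[(d)] both estimates, for every such pair and all such solutions.
\end{itemize}
\end{corollary}

\end{document}
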